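\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Gaussian area and the Lawson-Osserman problem]
{Gaussian area of minimal graphs and the Lawson-Osserman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that an entire minimal graph of slope at
most $2$ is an affine plane, in every dimension and codimension. This
contains the Bernstein type theorems of Xin and Yang, without their
dimension and growth assumptions. The proof combines the subharmonicity
of the logarithm of the slope with an integration by parts and the
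Gaussian Poincar\'e inequality. It needs no Simons identity, no
iteration, no compactness theorem and no regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

Bernstein \cite{b} showed that a minimal graph over the whole of $\R^2$
in $\R^3$ is a plane. For hypersurfaces over $\R^n$ the same statement
is true exactly when $n\le 7$, by the work of Simons \cite{si} and
Bombieri-De Giorgi-Giusti \cite{bdg}. Under a gradient bound it is true
for all $n$, by a theorem of Moser \cite{mo}.

In higher codimension a gradient bound still suffices for $n=2$ and
$n=3$ \cite{co,ba,fc}, but Lawson and Osserman \cite{lo} found a
non-flat Lipschitz minimal graph over $\R^4$. One therefore asks which
bounds on the slope
\[
\Delta_f=\Big[\det\Big(\delta_{ij}+\sum_\alpha
\frac{\partial f^\alpha}{\partial x^i}
\frac{\partial f^\alpha}{\partial x^j}\Big)\Big]^{1/2}
\]
force an entire minimal graph to be flat. After the work of
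Hildebrandt-Jost-Widman \cite{hjw}, Jost and Xin \cite{jx} showed that
$\sup\Delta_f<2$ is enough. Xin and Yang allowed the slope to approach
$2$. Their main results \cite[Theorems 1.2 and 1.3]{xy} read as follows.

\begin{thm}\label{XY}
Let $f:\R^n\to\R^m$, $m\ge2$, be a smooth map whose graph is minimal,
and suppose that $\Delta_f<2$ everywhere. If $n\le4$, or if
$(2-\Delta_f)^{-1}=o(R^{4/3})$ with $R^2=|x|^2+|f|^2$, then $f$ is
affine.
\end{thm}

The proof in \cite{xy} uses refined Hessian estimates on the
Grassmannian, Simons and Kato type inequalities, and curvature estimates
in the manner of Schoen-Simon-Yau and Ecker-Huisken. Two other routes
are now available, and both give more. Jost, Xin and Yang \cite{jxy}
treat $\sup\Delta_f<3$ by harmonic map regularity theory, through an
iteration which shrinks the Gauss image. Wang \cite{w1} starts from an
inequality $\Delta\log\Delta_f\ge\delta|B|^2$, where $B$ is the second
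fundamental form, passes to a tangent cone at infinity, and concludes
with Allard's regularity theorem \cite{al}. Ding, Jost and Xin
\cite{djx} verify this inequality in a range which includes
$\Delta_f\le2$. On both routes, the step from a subharmonic function to
flatness relies on substantial regularity theory.

Here this step is done by a short computation. Place the origin on the
graph $M$, and let
\[
\rho_t=(4\pi t)^{-n/2}e^{-|X|^2/4t},\qquad
\Theta(t)=\int_M\rho_t\,d\mu ,
\]
where $X$ is the position vector. The Gaussian area $\Theta$ is
nondecreasing and starts at $1$. We shall see that, for a constant
$\kappa$,
\[
\int_0^\infty\!\!\int_M|B|^2\rho_t\,d\mu\,dt<\infty,\qquad
\frac{(\Theta(t)-1)^2}{t}\le C\int_M|B|^2\rho_{\kappa t}\,d\mu .
\]
Since $1/t$ is not integrable at infinity, $\Theta\equiv1$, and this
happens only for a plane.

Section 2 fixes the notation and proves the Poincar\'e inequality. In
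Section 3 we estimate the Laplacian of $\log\Delta_f$. The two estimates
displayed above are derived in Section 4. In Section 5 they are combined
to prove the following theorem, of which Theorem \ref{XY} is a special
case.

\begin{thm}\label{main}
Let $f:\R^n\to\R^m$ be a smooth map with bounded gradient whose graph is
minimal or, more generally, has parallel mean curvature. Suppose that
for some constant $0\le\Lambda<\sqrt2$ the singular values of $Df$
satisfy $\la_i\la_j\le\Lambda$ for all $i\ne j$. Then $f$ is affine.

In particular, an entire graph with parallel mean curvature and
$\Delta_f\le2$ is an affine $n$-plane.
\end{thm}

What is offered here is the proof, not the statement, for which see
\cite{jxy,w1,djx}. The results of Section 3 are also known. The formula
for the Laplacian goes back to Fischer-Colbrie \cite{fc} and Wang
\cite{w1}, and the estimate for $\Lambda<\sqrt2$ is in \cite{djx}; to
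our recollection this constant also occurs in work of Jing and Yang. We
include short derivations of both. Lemma \ref{mono} is the stationary
case of Huisken's monotonicity formula \cite{hu}, with a weight as in
\cite{eh}.

The closest earlier argument is Wang's proof of long time existence for
graphical mean curvature flow \cite[\S4]{w2}. He bounds a Gaussian
integral of $|B|^2$ by weighted monotonicity, extracts a flat blow-up
limit, deduces that the density is one, and applies White's regularity
theorem \cite{wh}. We use his idea at large scales on a fixed minimal
graph. The passage to a limit is replaced by the explicit inequality of
Proposition \ref{area}, and the regularity theorem by the equality case
of monotonicity. No result of the papers just mentioned is assumed in
the proof.

\section{Preliminaries on graphs and Gaussian measures}

Let $M$ be the graph of a smooth map $f:\R^n\to\R^m$ with bounded
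gradient, and write $X=(x,f(x))$. After a translation, $f(0)=0$. After
appending zero components to $f$, we may also assume $m\ge n$. The
indices range over $1\le i,j,k\le n$ and $1\le\alpha\le m$. Euclidean
derivatives are denoted by $D$, while $\nabla$ and $\Delta$ refer to
$M$. The mean curvature vector is $H=\tr B=\Delta X$.

Let $\la_1,\dots,\la_n\ge0$ be the singular values of $Df$, and fix a
constant $\kappa$ such that $1+\la_i^2\le\kappa$ everywhere, for all
$i$. The volume element of $M$ is $d\mu=v\,dx$, where
\[
v=\Delta_f=\prod_i(1+\la_i^2)^{1/2}.
\]
Thus
\begin{equation}\label{bounds}
1\le v\le\kappa^{n/2},\qquad |x|^2\le|X|^2\le\kappa|x|^2 .
\end{equation}
The letter $C$ denotes constants depending only on $n$, $m$ and
$\kappa$.

At a given point, choose orthonormal bases $\{a_i\}$ of $\R^n$ and
$\{b_\alpha\}$ of $\R^m$ with $Df\,a_i=\la_ib_i$, and put
$\la_\alpha=0$ for $\alpha>n$. Then
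\begin{equation}\label{frame}
e_i=\frac{a_i+\la_ib_i}{\sqrt{1+\la_i^2}},\qquad
\nu_i=\frac{b_i-\la_ia_i}{\sqrt{1+\la_i^2}},\qquad
\nu_\alpha=b_\alpha\quad(\alpha>n)
\end{equation}
give orthonormal bases of the tangent and normal spaces. In these bases
\[
h_{\alpha,ij}:=\langle B(e_i,e_j),\nu_\alpha\rangle
=\frac{\langle D^2f(a_i,a_j),b_\alpha\rangle}
{\sqrt{(1+\la_i^2)(1+\la_j^2)(1+\la_\alpha^2)}},
\]
and therefore
\begin{equation}\label{hess}
|D^2f|^2\le\kappa^3|B|^2 .
\end{equation}

For $t>0$ let $d\gamma_t=(4\pi t)^{-n/2}e^{-|x|^2/4t}dx$. This is a
probability measure on $\R^n$ with mean zero and covariance $2tI$. We
write $\|\cdot\|_t$ for the norm of $L^2(\gamma_t)$. The Gaussian
Poincar\'e inequality is classical. Since the best constant is not
needed, the rotation argument of Maurey and Pisier \cite{pi} will do.

\begin{lem}\label{poin}
If $u$ is a smooth, $\gamma_t$-integrable, vector-valued function on
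$\R^n$ with $\int u\,d\gamma_t=0$, then
$\|u\|_t\le\sqrt{5t}\,\|Du\|_t$.
\end{lem}

\begin{proof}
Put $x_\theta=x\sin\theta+y\cos\theta$ and
$y_\theta=x\cos\theta-y\sin\theta$. Then
\[
u(x)-u(y)=\int_0^{\pi/2}Du(x_\theta)\,y_\theta\,d\theta ,
\]
and the orthogonal map $(x,y)\mapsto(x_\theta,y_\theta)$ preserves
$\gamma_t\otimes\gamma_t$. Integrating with respect to this measure and
using the Jensen and Cauchy-Schwarz inequalities, we get
\[
\|u\|_t^2\le\iint|u(x)-u(y)|^2
\le\frac{\pi^2}{4}\iint|Du(x)\,y|^2
=\frac{\pi^2t}{2}\|Du\|_t^2 .\qedhere
\]
\end{proof}

\section{Laplacian estimate of the auxiliary function}

Suppose that $M$ has parallel mean curvature. Let $E$ and $N$ be the
restrictions of the projection $\R^{n+m}\to\R^n$ to the tangent and
normal bundles of $M$. Then $E$ is invertible, and $|\det E|=1/v$ in
orthonormal bases. Write $B_k=B(e_k,\cdot)$, a linear map from the
tangent space to the normal space. The Gauss and Weingarten formulas say
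that
\[
\nabla_kE=NB_k,\qquad \nabla_kN=-EB_k^* .
\]
By the Codazzi equation, $\sum_k(\nabla_kB)(e_k,\cdot)=\nabla^\perp H=0$.
Hence the trace Laplacian of $E$ is $\Delta E=-E\sum_kB_k^*B_k$.
Differentiating the identity $\nabla_k\log v=-\tr(E^{-1}\nabla_kE)$ once
more, we find
\begin{align*}
\Delta\log v&=-\tr(E^{-1}\Delta E)+\sum_k\tr\big((E^{-1}\nabla_kE)^2\big)\\
&=|B|^2+\sum_k\tr\big((E^{-1}NB_k)^2\big).
\end{align*}
In the bases (\ref{frame}) we have $N\nu_i=-\la_iEe_i$, and
$N\nu_\alpha=0$ for $\alpha>n$. So the $(i,j)$ entry of $E^{-1}NB_k$ is
$-\la_ih_{i,jk}$, and
\begin{equation}\label{formula}
\Delta\log v=\sum_{\alpha>n}\sum_{j,k}h_{\alpha,jk}^2
+\sum_{i,j,k}\big(h_{i,jk}^2+\la_i\la_j\,h_{i,jk}h_{j,ki}\big).
\end{equation}

Now let $\Lambda\ge0$ satisfy $\la_i\la_j\le\Lambda$ for $i\neq j$.
Averaging over the cyclic permutations of $(i,j,k)$ turns the last sum
in (\ref{formula}) into $\frac13\sum_{i,j,k}Q_{ijk}$, where
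\begin{gather*}
Q_{ijk}=p^2+q^2+r^2+\la_i\la_j\,pq+\la_j\la_k\,qr+\la_k\la_i\,rp,\\
p=h_{i,jk},\qquad q=h_{j,ki},\qquad r=h_{k,ij}.
\end{gather*}
If $i=j$, then $p=q$ by the symmetry of $B$, so $pq\ge0$. The same
applies to the other two pairs of indices. Hence, whenever one of the
products $pq$, $qr$, $rp$ is negative, its coefficient is at most
$\Lambda$. They cannot all be negative, because their product is
$(pqr)^2$. By cyclic symmetry we may assume $qr\ge0$, and then
\[
Q_{ijk}\ge p^2+q^2+r^2-\Lambda|p|\big(|q|+|r|\big)
\ge\Big(1-\frac{\Lambda}{\sqrt2}\Big)(p^2+q^2+r^2),
\]
since $\sqrt2|pq|\le\frac12p^2+q^2$ and $\sqrt2|pr|\le\frac12p^2+r^2$.
Summation over $i,j,k$ proves the following.

\begin{pro}\label{sub}
If $M$ has parallel mean curvature and $\la_i\la_j\le\Lambda$ for all
$i\ne j$, then
\[
\Delta\log v\ge\Big(1-\frac{\Lambda}{\sqrt2}\Big)|B|^2 .
\]
\end{pro}

\section{Curvature and area estimates}

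In this section $M$ is minimal, and $\rho_t$ and $\Theta$ are as in the
introduction. Let $X^\top$ and $X^\perp$ be the tangential and normal
parts of $X$.

\begin{lem}\label{mono}
If $\varphi$ is a bounded smooth function on $M$ with
$\Delta\varphi\ge0$, then
\[
\frac{d}{dt}\int_M\varphi\rho_t\,d\mu\ge
\int_M\Big(\Delta\varphi+\varphi\,\frac{|X^\perp|^2}{4t^2}\Big)\rho_t\,d\mu .
\]
\end{lem}

\begin{proof}
From $\nabla|X|^2=2X^\top$ and $\Delta|X|^2=2n$ we obtain
\[
\Delta\rho_t=\Big(\frac{|X^\top|^2}{4t^2}-\frac n{2t}\Big)\rho_t,\qquad
\partial_t\rho_t=\Delta\rho_t+\frac{|X^\perp|^2}{4t^2}\rho_t .
\]
By (\ref{bounds}), the product of $\rho_t$ with any polynomial in $|X|$
has an integrable majorant, locally uniformly in $t$. We may therefore
differentiate under the integral sign, and it remains to show that
$\int\rho_t\Delta\varphi\,d\mu\le\int\varphi\Delta\rho_t\,d\mu$.

Take $0\le\eta\in C_c^\infty(\R^{n+m})$ with $\eta(0)=1$, and put
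$\eta_R=\eta(X/R)$. Since $\Delta X=0$, both $|\nabla\eta_R|$ and
$|\Delta\eta_R|$ tend to zero uniformly as $R\to\infty$. Let
$R\to\infty$ in Green's identity
\[
\int_M\eta_R\rho_t\,\Delta\varphi\,d\mu
=\int_M\varphi\,\Delta(\eta_R\rho_t)\,d\mu ,
\]
using Fatou's lemma on the left and dominated convergence on the right.
\end{proof}

The choice $\varphi=1$ gives
\begin{equation}\label{theta}
\Theta'(t)\ge\frac1{4t^2}\int_M|X^\perp|^2\rho_t\,d\mu\ge0 .
\end{equation}
If instead $\varphi\ge0$ and $\Delta\varphi\ge|B|^2$, then
$\int\varphi\rho_t\,d\mu$ has derivative at least
$\int|B|^2\rho_t\,d\mu$. By (\ref{bounds}) it stays between $0$ and
$\kappa^{n/2}\sup\varphi$. Integration in $t$ yields the curvature
estimate.

\begin{pro}\label{curv}
If $M$ carries a bounded smooth function $\varphi\ge0$ with
$\Delta\varphi\ge|B|^2$, then
\[
\int_0^\infty\!\!\int_M|B|^2\rho_t\,d\mu\,dt\le\kappa^{n/2}\sup_M\varphi .
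\]
\end{pro}

Next we compare the Gaussian area of $M$ with that of a plane. In the
coordinates $x$,
\begin{equation}\label{Phi}
\Theta(t)=\int_{\R^n}\Phi\big(t^{-1/2}f,Df\big)\,d\gamma_t,
\end{equation}
where
\[
\Phi(y,Z)=e^{-|y|^2/4}\sqrt{\det(I+Z^TZ)} .
\]
Let $\mathcal K$ be the compact convex set of $m\times n$ matrices of
operator norm at most $\sqrt{\kappa-1}$. Then $Df$ takes values in
$\mathcal K$, and $\Phi$ is bounded and Lipschitz on
$\R^m\times\mathcal K$.

If $f$ is replaced by an affine map, the integral in (\ref{Phi}) becomes
the integral of $\rho_t$ over an $n$-plane. Its value is
$e^{-d^2/4t}\le1$, where $d$ is the distance of that plane from the
origin. In particular, the substitution $x=\sqrt t\,z$ and bounded
convergence give
\begin{equation}\label{zero}
\lim_{t\to0}\Theta(t)=\int_{\R^n}\Phi\big(Df(0)z,Df(0)\big)\,d\gamma_1(z)=1 .
\end{equation}

For fixed $t>0$, consider the affine map
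\[
\ell(x)=Ax+\int f\,d\gamma_t,\qquad A=\int Df\,d\gamma_t\in\mathcal K .
\]
Both $f-\ell$ and its derivative $Df-A$ have mean zero with respect to
$\gamma_t$. Lemma \ref{poin} thus gives
\[
\|f-\ell\|_t\le\sqrt{5t}\,\|Df-A\|_t,\qquad
\|Df-A\|_t\le\sqrt{5t}\,\|D^2f\|_t .
\]
The graph of $\ell$ has Gaussian area at most $1$, and $\Phi$ is
Lipschitz, so
\[
\Theta(t)-1\le C\big(t^{-1/2}\|f-\ell\|_t+\|Df-A\|_t\big)
\le C\sqrt t\,\|D^2f\|_t .
\]
The left side is nonnegative by (\ref{theta}) and (\ref{zero}). On the
right side we use (\ref{hess}) together with
$d\gamma_t\le\kappa^{n/2}\rho_{\kappa t}\,d\mu$, which follows from
(\ref{bounds}). This proves the area estimate.

\begin{pro}\label{area}
For every $t>0$ we have $\Theta(t)\ge1$ and
\[
\big(\Theta(t)-1\big)^2\le C\,t\int_M|B|^2\rho_{\kappa t}\,d\mu .
\]
\end{pro}

\section{Bernstein type theorems and related remarks}

The two estimates of Section 4 give a criterion for flatness.

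\begin{thm}\label{crit}
Let $f:\R^n\to\R^m$ be a smooth map with bounded gradient whose graph
$M$ is minimal. If $M$ carries a bounded smooth function $\varphi\ge0$
with $\Delta\varphi\ge|B|^2$, then $f$ is affine.
\end{thm}

\begin{proof}
Normalize $f$ as in Section 2. By Propositions \ref{area} and
\ref{curv},
\[
\int_0^\infty\big(\Theta(t)-1\big)^2\,\frac{dt}{t}<\infty .
\]
Since $\Theta-1$ is nonnegative and nondecreasing, it vanishes
identically. By (\ref{theta}), $X^\perp=0$ on $M$, which means that
$f(x)=Df(x)x$ for all $x$. Hence $f(sx)/s$ does not depend on $s>0$.
Letting $s\to0$ we obtain $f(x)=Df(0)x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{XY}]
Put $\varphi=(1-\Lambda/\sqrt2)^{-1}\log v$. This function is bounded
and nonnegative by (\ref{bounds}), and $\Delta\varphi\ge|B|^2$ by
Proposition \ref{sub}. If $M$ is minimal, Theorem \ref{crit} shows that
$f$ is affine.

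If $H$ is only assumed to be parallel, then $|H|$ is constant. The
function $\psi=\sqrt{1+|X|^2}$ satisfies $\Delta\psi\le n+|H|$. For each
$\varepsilon>0$ the function $\varphi-\varepsilon\psi$ attains its
maximum on $M$, and at that point
\[
|H|^2/n\le|B|^2\le\Delta\varphi\le\varepsilon\,(n+|H|).
\]
So $H=0$, and we are back in the minimal case.

Finally, suppose that $\Delta_f\le2$. Then $1+\la_i^2\le4$, and for
$i\ne j$ the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
1+\la_i\la_j\le\sqrt{(1+\la_i^2)(1+\la_j^2)}\le\Delta_f .
\end{equation}
The hypotheses therefore hold with $\kappa=4$ and $\Lambda=1$. This
proves the last assertion of Theorem \ref{main}, and with it Theorem
\ref{XY}.
\end{proof}

\begin{rem}
Section 6 of \cite{xy} also contains Bernstein type theorems under the
condition $\sum_{i,\alpha}(\partial f^\alpha/\partial x^i)^2<2$, with
further assumptions on dimension, growth or total curvature. This
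condition says that $\sum_i\la_i^2<2$, so it implies $\la_i\la_j<1$ for
$i\neq j$. Theorem \ref{main} thus gives those theorems without the
further assumptions. For $m=1$ one may take $\Lambda=0$, which gives
Moser's theorem.
\end{rem}

\begin{rem}
By (\ref{cs}), the proof covers $\sup\Delta_f<1+\sqrt2$ as it stands.
Jost, Xin and Yang \cite[Theorem 3.1]{jxy} show, by a longer algebraic
argument, that $\Delta v\ge K_0|B|^2$ with a constant $K_0>0$ whenever
$H$ is parallel and $\sup v<3$. Granting that inequality, the choice
$\varphi=v/K_0$ in the argument above yields their Bernstein theorem
too, with no use of harmonic map regularity theory.
\end{rem}

\end{document}
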